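\documentclass[pre,aps,secnumarabic,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newtheorem{result}{Result}

\begin{document}

\title{Complete energy funneling in bent chains of Morse oscillators with long--range coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bent chains of Morse oscillators with long--range attraction are studied analytically. A localized bend, however weak, is proved to lower the energy needed to open the chain. Between the lowered barrier and that of the straight chain, the first opening can only occur within a fixed distance of the bend, whatever the chain length and the waiting time. For thermal initial conditions the share of the openings taken by the bend tends to one at low temperature. On the $95^{\circ}$ wedge with random initial velocities this complete funneling persists in exponentially long chains.
\end{abstract}

\maketitle

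\section{\label{sec:intro}Introduction}

The local opening of a molecular chain requires energy to gather on a few sites. In the Peyrard--Bishop description of DNA \cite{PB}, dipole--dipole forces make this process sensitive to the shape of the molecule, and curvature affects localized excitations much as an impurity does \cite{GMC,Cuevas}.

Larsen {\it et al.} \cite{Larsen} discovered that a bend also attracts the openings produced by random initial velocities, and called the effect \emph{funneling}. On a wedge with 99 sites and angle $95^{\circ}$, 93 of their 491 simulated openings (19\%) took place at the three central sites. At a lower temperature the few openings seen were all near the tip. A sequel \cite{Larsen2} treated twisted parabolic chains numerically and accounted for the final exponential growth by a dimer approximation. To our knowledge funneling has not been proved for any bend, and its limiting efficiency and dependence on chain length have remained open.

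Related work concerns homogeneous lattices. There, deterministic escape has been linked to passage through a critical nucleus \cite{Langer,Hennig}, sufficient conditions for blow--up have been proved \cite{Achilleos,Teschl}, and critical droplets with long--range coupling have recently been computed \cite{Batini}. These results do not say where an inhomogeneous chain opens. Nucleation at boundaries, or in exponentially large volumes, has been treated rigorously for spin systems with stochastic dynamics \cite{Cirillo,Bovier}, whereas the present system is Hamiltonian.

Our purpose is to prove that funneling occurs in the model of Ref.~\cite{Larsen}, and that it becomes \emph{complete}. For a general localized bend we find an energy window in which the straight chain never opens, while the bent chain can open, and does so only near the bend. At low temperature the share of the bend then tends to 100\%. For the wedge and the random velocities of Ref.~\cite{Larsen} this remains true for chain lengths exponential in the inverse temperature. No ergodic hypothesis and no simulation is used, and the decimal numbers in the proofs are values of explicit expressions.

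Sec.~\ref{sec:model} defines the model and Sec.~\ref{sec:barrier} analyzes the energy barrier. In Sec.~\ref{sec:dynamics} the openings are located, and in Sec.~\ref{sec:funnel} we turn to random initial conditions. Sec.~\ref{sec:concl} discusses the results and their limits.

\section{\label{sec:model}The Model}

The chain consists of the $N_T=2N+1$ sites $|n|\le N$, $N\ge2$, of a fixed sequence of distinct points $\bm r_n$ with $|\bm r_{n+1}-\bm r_n|=1$. With the Euclidean norm and scalar product, the Hamiltonian of Ref.~\cite{Larsen} reads
\begin{equation}
H=\tfrac12\|\dot u\|^2+U(u),\qquad U(u)=\sum_nV(u_n)-\tfrac12\langle u,Ku\rangle,\qquad V(x)=(e^{-x}-1)^2,
\end{equation}
where
\begin{equation}
(Ku)_n=C(u_{n+1}+u_{n-1}-2u_n)+\sum_{m\ne n}\frac{J_0\,u_m}{|\bm r_n-\bm r_m|^3}.
\end{equation}
The ends are free, $u_{\pm(N+1)}=u_{\pm N}$. The equations of motion are $\ddot u=Ku-f(u)$, with $f=V'$ acting site by site. As in Ref.~\cite{Larsen}, $C=0.075$, $J_0=0.5$, and the chain \emph{opens} at the first time $\tau$ at which some displacement reaches $h=10$. The site concerned is called $n_*$. If there are several, we take one with largest $|n|$.

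The label $s$ refers to the straight chain. Since $|\bm r_n-\bm r_m|\le|n-m|$, the matrix $B=K-K^s$ has nonnegative entries. Let $b_n=\sum_mB_{nm}$, summed over the infinite sequence, and $\Lambda=2J_0\zeta(3)=1.2020569\ldots$ The effective potential of Ref.~\cite{Larsen} is then $-\Lambda-b_n$. By a \emph{bend} we mean any shape, not straight, for which
\begin{equation}\label{eq:bend}
b_n\to0\quad(|n|\to\infty),\qquad \omega^2\equiv2-\Lambda-\sup_nb_n>0 .
\end{equation}
It follows that $\langle u,Ku\rangle\le(2-\omega^2)\|u\|^2$ and $\sum_m|K_{nm}|<3$. The wedge $\bm r_n=(n\sin\frac\theta2,|n|\cos\frac\theta2)$ has $b_0=0$ and
\begin{equation}\label{eq:bn}
b_n\le J_0\left(\sin^{-3}\tfrac\theta2-1\right)\sum_{r>|n|}r^{-3}\qquad(n\ne0),
\end{equation}
so it satisfies (\ref{eq:bend}) for $60^{\circ}\le\theta<180^{\circ}$.

The letter $c$ denotes positive constants which may change from line to line. They never depend on $N$ or on the temperature.

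\section{\label{sec:barrier}Energy barrier}

In this Section we construct a reaction coordinate which is the same for all shapes, and use it to compare bent and straight chains.

\subsection{The well}

The function $g(x)=f(x)/x=2\int_1^2e^{-ax}da$ is strictly decreasing, and $g(x)\ge2-3x$. For $x\ge0$ we have $x^2-x^3\le V(x)\le\min(x^2,x/2)$, and for $x\le0$ we have $V(x)\ge x^2$. Our reaction coordinate is
\begin{equation}
G(u)=\sum_n\gamma(u_n),\qquad \gamma(x)=V(x)-\tfrac12xf(x)\ \ (x\ge0),\qquad\gamma(x)=0\ \ (x<0).
\end{equation}
For $x>0$, $\gamma'=-x^2g'/2>0$, and $\gamma\sim x^3/2$ near zero. Hence $x^2-V(x)\le\rho\gamma(x)$ for all $x\le h$, with some constant $\rho$. Writing $u^{\pm}=\max(\pm u,0)$, and reading $g(w)$ as a diagonal matrix, we obtain
\begin{align}
U(u)&=U(u^+)+U(-u^-)+\langle u^+,Ku^-\rangle,\label{eq:split}\\
U(w)&=G(w)+\tfrac12\langle w,[g(w)-K]w\rangle\qquad(w\ge0),\label{eq:UG}\\
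U(u)&\ge\tfrac12\omega^2\|u\|^2-\rho\,G(u)\qquad(\max_n u_n\le h).\label{eq:coerc}
\end{align}
The last two terms of (\ref{eq:split}) are both nonnegative.

Following Payne and Sattinger \cite{PS}, we define the barrier by
\begin{equation}\label{eq:barrier}
E_b^N=\inf_{z\ge0,\,z\ne0}\ \sup_{s>0}U(sz).
\end{equation}
The same formula on the infinite chain, with $z$ of finite support, defines $E_b$. For the straight chain we write $E_s^N$ and $E_s$. All four numbers lie in $[\omega^6/54,\,0.59]$. Indeed, $U(sz)\ge\omega^2s^2/2-s^3$ for $\|z\|=1$, while two adjacent sites of height $s$ give $U\le s-(J_0-C)s^2<0.59$.

The free ends do not lower the barrier. Given $z\ge0$, extend it to the infinite chain by $\tilde z_{\pm(N+1)}=z_{\pm N}/4$ and zeros beyond. An end of height $x$ changes $U$ by at most $x^2(1/16+5C/16-J_0/4)\le0$, so $E_b^N\ge E_b$. Any vector of finite support fits into a long chain, so $E_b^N\to E_b$ as $N\to\infty$. The same is true of $E_s^N$, and the next statement also includes the straight chain.

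\begin{result}\label{res:well}
If $G(u)\le E_b^N$, then $U(u)\ge G(u)$. Moreover, there is a critical nucleus $z\ge0$ with $Kz=f(z)$ and $U(z)=G(z)=E_b^N$.
\end{result}

The proof uses a duality of the kind introduced by Keller \cite{Keller}. As a function of $x^2$, $x\ge0$, the potential $V$ is concave with derivative $g/2$. Bounding it by its tangents gives
\begin{equation}\label{eq:dual}
U(z)\le G(w)+\tfrac12\langle z,[g(w)-K]z\rangle\qquad(z,w\ge0).
\end{equation}
Let $G(w)\le E_b^N$. If the quadratic form in (\ref{eq:dual}) were negative at some $z$, it would be negative at $|z|$. Then $U(s|z|)\le E_b^N-as^2$ with $a>0$. Since also $U(s|z|)\to0$ for $s\to0$, this contradicts (\ref{eq:barrier}). Thus $g(w)-K$ is positive semidefinite. Taking $w=u^+$ in (\ref{eq:split}) and (\ref{eq:UG}) proves the first claim.

The supremum in (\ref{eq:barrier}) is lower semicontinuous on the unit sphere, so the infimum is attained. A minimizer has $\langle z,Kz\rangle>0$, because otherwise the supremum is at least 1. We may therefore scale it so that the maximum occurs at $s=1$. Then $\langle z,[g(z)-K]z\rangle=0$ and $G(z)=U(z)=E_b^N$. The matrix $g(z)-K$ is semidefinite by the above, so it annihilates $z$. This proves the second claim.

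We call $\{G\le E_b\}$ the \emph{well}. By Result~\ref{res:well}, a motion which starts there with $H<E_b$ stays there forever. Since $\gamma(3)>0.76$, it has $u_n<3$ and never opens. For the straight chain the same holds with $E_s$. We shall also use that
\begin{equation}\label{eq:height}
z\ge0,\quad z\ne0,\quad\langle z,[g(z)-K]z\rangle=0\quad\Longrightarrow\quad\max_nz_n\ge\omega^2/3,
\end{equation}
which follows from $g(x)\ge2-3x$.

\subsection{Effect of the bend}

\begin{result}\label{res:gap}
Every bend lowers the barrier. If two consecutive bonds meet at an angle $\theta<180^{\circ}$, then
\[
E_s-E_b\ge\frac{\omega^4}{1440}\left(\sin^{-3}\tfrac\theta2-1\right).
\]
\end{result}

Let $z$ be a nucleus of the straight chain, with its maximum at $n$. After a reflection we may assume that $n+2\le N$. From $Kz=f(z)\le2z$ we get $2.15\,z_{n+1}\ge0.575\,z_n$ and $2.15\,z_{n+2}\ge0.575\,z_{n+1}+z_n/16$. Hence $z_{n+2}\ge z_n/10$. Place the extension $\tilde z$ on the infinite bent chain with $n+1$ at the given vertex, so that $B_{n,n+2}=(\sin^{-3}\frac\theta2-1)/16$. At the maximum of $U(s\tilde z)$, Eq.~(\ref{eq:height}) gives $sz_n\ge\omega^2/3$. Therefore
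\[
E_b\le U(s\tilde z)\le U^s(s\tilde z)-s^2B_{n,n+2}z_nz_{n+2}\le E_s^N-B_{n,n+2}\,\omega^4/90 .
\]
Letting $N\to\infty$ completes the proof.

\subsection{The straight chain}

For the $95^{\circ}$ wedge we shall need a numerical bound.

\begin{result}\label{res:Es}
$E_s>0.115$.
\end{result}

We first bound the long--range coupling by one of Kac--Baker type \cite{Baker}. Put $W(x)=V(x)-\Lambda x^2/2$, so that $U^s(w)=\sum W(w_n)+\frac12\langle w,(\Lambda-K^s)w\rangle$. With $\lambda=2-2\cos k$, the Fourier symbol of $\Lambda-K^s$ is $\Omega=C\lambda+\sum_{r\ge1}(1-\cos rk)/r^3$. Inserting $r^{-3}=\frac12\int_0^\infty t^2e^{-rt}dt$ gives
\[
\frac\Omega\lambda=C+\frac14\int_0^\infty\frac{t^2\coth(t/2)\,dt}{\lambda+4\sinh^2(t/2)} .
\]
By the Cauchy--Schwarz inequality the reciprocal, $\lambda/\Omega$, is concave in $\lambda$. At $k=\pi/3$ we have $\lambda=1$ and
\[
\Omega=C+\tfrac23\zeta(3)=0.876371,\qquad\frac{d\Omega}{d\lambda}=C+\frac1{\sqrt3}\sum_{r\ge1}\frac{\sin(r\pi/3)}{r^2}=0.660977 .
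\]
The tangent at this point yields $\lambda/\Omega\le0.8607+0.2805\lambda\le1/D+\lambda/\kappa$, with $D=1.16$ and $\kappa=3.56$. Thus $\Omega\ge D\kappa\lambda/(\kappa+D\lambda)$. For $w\ge0$ set $z=\kappa(\kappa-D\Delta)^{-1}w\ge0$, where $\Delta$ is the lattice Laplacian. Then $\langle w,(\Lambda-K^s)w\rangle\ge D\sum(z_{n+1}-z_n)^2+\kappa\|w-z\|^2$, and so
\begin{equation}\label{eq:KB}
U^s(w)\ge\sum_n\left[\tfrac D2(z_{n+1}-z_n)^2+\widetilde W(z_n)\right],\qquad\widetilde W(z)=\min_x\left[W(x)+\tfrac\kappa2(x-z)^2\right].
\end{equation}

Next we bound $\widetilde W$ by a cubic. Since $W''\ge-\frac14-\Lambda>-\kappa$, the minimizing $x$ is unique and increases with $z$. In terms of it,
\[
z=x+\frac{W'}\kappa,\qquad\widetilde W=W+\frac{W'^2}{2\kappa},\qquad\widetilde W''=\frac{\kappa W''}{\kappa+W''},\qquad\widetilde W'''=\frac{\kappa^3W'''}{(\kappa+W'')^3}.
\]
At $x=0$ we find $\widetilde W''=2c_0$, with $c_0=0.32592$. At $x=0.56$ we find $z=z_1=0.50851$, $\widetilde W=9.8\cdot10^{-5}$ and $\widetilde W'''=-4.135$. We claim that
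\begin{equation}\label{eq:cubic}
\widetilde W(z)\ge P(z)\equiv c_0z^2(1-z/z_1)\qquad(0\le z\le z_1).
\end{equation}
With $y=e^{-x}$ and $q=\kappa-\Lambda$, the sign of $\widetilde W''''$ is opposite to that of $64y^3-28y^2-(8q-4)y+q$. This polynomial increases for $y\ge\frac12$, so $\widetilde W''''$ can only change from negative to positive. At $z_1$ we have $(\widetilde W-P)'''=-4.135+3.846<0$. Hence $(\widetilde W-P)'''$ changes sign at most once, from positive to negative. The three lower derivatives vanish at zero and inherit this property. As $\widetilde W-P>0$ at $z_1$, Eq.~(\ref{eq:cubic}) follows.

Finally, scale $w$ so that $\max z_n=z_1$, and let $Z$ be the piecewise linear interpolation of $z$. For a cubic, the mean of the values of $P$ at the two ends of a bond equals the integral of $P(Z)+P''(Z)Z'^2/12$ over the bond. Completing the square, as in Ref.~\cite{Bogomolny}, we get
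\begin{align*}
U^s(w)&\ge\int\left\{\tfrac12\left[D+\tfrac16P''(Z)\right]Z'^2+P(Z)\right\}dx\ \ge\ 2\int_0^{z_1}\sqrt{2\left(D+\tfrac16P''\right)P}\;dz\\
&\ge\tfrac8{15}\sqrt{2c_0}\,z_1^2\left[\tfrac37\sqrt{D+c_0/3}+\tfrac47\sqrt{D-2c_0/3}\right]=0.1155\ldots
\end{align*}
In the last step the concave function $(D+P''/6)^{1/2}$ was replaced by its chord. Every ray in (\ref{eq:barrier}) contains such a $w$, which proves Result~\ref{res:Es}.

\section{\label{sec:dynamics}Opening dynamics}

We now consider energies below $E_s$. Before it opens, a chain starting in the well must pass the value $G=E_s$. At that instant Result~\ref{res:well} gives $U^s(u^+)\ge E_s$, and (\ref{eq:split}) yields
\[
\tfrac12\langle u^+,Bu^+\rangle\ge E_s-H .
\]
The bend is thus excited when the barrier is crossed. This does not yet locate the opening, because $U$ is unbounded below and the energy released could travel along the chain. We show next that it cannot do so in time.

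\subsection{Amplitude bound}

Let $\Pi$ be the projection on the sites $|n|\le L$, and put
\[
v=\Pi u,\qquad\xi=\Pi K(u-v),\qquad H_v=H(v,\dot v),\qquad w=v^+,\qquad M=\tfrac12\|w\|^2 .
\]
Then $\ddot v=\Pi Kv-f(v)+\xi$ and $\dot H_v=\langle\dot v,\xi\rangle$. The function $\dot M=\langle w,\dot v\rangle$ is locally Lipschitz. By (\ref{eq:UG}), at almost all times,
\[
\ddot M=\|\dot w\|^2+2G(v)-2U(w)-\langle w,Kv^-\rangle+\langle w,\xi\rangle .
\]
Eliminating $U(w)$ by means of (\ref{eq:split}), we arrive at
\begin{equation}\label{eq:virial}
\ddot M\ge2\|\dot w\|^2+2\,[G(v)-H_v]+\langle w,\xi\rangle .
\end{equation}
For $L\ge N$ this applies to the whole chain, with $\xi=0$.

Fix $0<E<E_s$, and suppose that $H\le E$ and $G(u(0))\le E_s$. We claim that there are constants $t_0$ and $A$, independent of $N$, such that for every $t\le\tau$
\begin{equation}\label{eq:apriori}
G(u(t'))\le E_s\ \text{ for some }t'\in[\max(0,t-t_0),t],\qquad\|u(t)\|,\ \|\dot u(t)\|\le A .
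\end{equation}
We adapt Levine's concavity argument \cite{Levine}. Consider an interval before $\tau$ on which $G\ge E_s$, with equality at its left end $t'$. By (\ref{eq:coerc}), $\|u(t')\|$ and $\|\dot u(t')\|$ are at most $c$, and $\|\dot u\|^2\le2(1+\rho)G$ throughout. Hence $G-H\ge(1-E/E_s)G\ge\alpha\|\dot u\|^2$, with $\alpha=(1-E/E_s)/(2+2\rho)$. For the whole chain (\ref{eq:virial}) becomes
\[
\ddot M\ge(2+\alpha)\|\dot w\|^2+E_s-E .
\]
If the interval lasts long enough, there is thus, within a bounded time, a first instant at which $\dot M\ge1$. There $M$ has a bounded value $M_1$. Since $\dot M^2\le2M\|\dot w\|^2$, the positive function $M^{-\alpha/2}$ is concave. Its tangent at that instant reaches zero within a time $2M_1/\alpha$. The length of the interval is therefore bounded by some $t_0$. The inequality $\|\dot u\|^2\le2E+2\|u\|^2$ limits the growth during the time $t_0$, and (\ref{eq:apriori}) follows.

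\subsection{Location of the opening}

\begin{result}\label{res:loc}
For every bend and every $0<E<E_s$ there is an $R$, independent of $N$, with the following property. Any motion which starts in the well with $H\le E$ satisfies $u_n(t)<3$ for all $|n|>R$ and all $t\le\tau$. If it ever opens, then $|n_*|\le R$.
\end{result}

We cut the chain where it is nearly at rest, in the spirit of Ref.~\cite{Lions}, and show that the outer part lacks the energy to open. Let $t_1\ge t_0$ and $\epsilon>0$ be chosen below. For a finite $t\le\tau$ put $I=[\max(0,t-t_1),t]$ and $a_n=\max_I|u_n|$. Integrating $\dot u_n$ and using (\ref{eq:apriori}) gives $\|a\|\le A(1+t_1)$.

The Schur test gives $\|B(1-\Pi)\|^2\le\sup_nb_n\cdot\sup_{|n|>L}b_n$. By (\ref{eq:bend}) this is below $\epsilon^2$ for all $L$ beyond some $L_0$. Moreover, on $I$,
\[
\|\Pi K^s(u-v)\|\le x_L\equiv\sum_{|m|>L}\frac{a_m}{(|m|-L)^2},\qquad\sum_{L\ge0}x_L^2\le6\|a\|^2,
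\]
the second bound being Young's inequality. So $x_L\le\epsilon A$ for some $L$ between $L_0$ and $R=L_0+1+6(1+t_1)^2/\epsilon^2$. For this cut, $\|\xi\|\le2\epsilon A$ on $I$, and $H_v$ varies by at most $2\epsilon A^2t_1$.

The inner energy $H_v$ cannot be appreciably negative. If $I$ begins at time zero, then $G(v(0))\le E_b$, and $H_v(0)\ge0$ by Result~\ref{res:well}. Otherwise $I$ has length $t_1$. We then integrate (\ref{eq:virial}) over $I$, using $G\ge0$ and $|\dot M|\le A^2$, and find $\max_IH_v\ge-A^2(1/t_1+\epsilon)$. In both cases the outer part $y=u-v$ obeys, on $I$,
\[
H^s(y,\dot y)=H-H_v+\langle v,\xi\rangle+\tfrac12\langle y,By\rangle\le E+A^2\left[1/t_1+\epsilon(2t_1+4)\right].
\]
We choose $t_1$, and then $\epsilon$, so that the right side is less than $E_s$. Result~\ref{res:well} for the straight chain now forbids $G(y)=E_s$ anywhere on $I$. By (\ref{eq:apriori}), $G(y)\le E_s$ somewhere on $I$. Hence $G(y(t))<E_s<\gamma(3)$, which proves Result~\ref{res:loc}.

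\subsection{Openings just above the barrier}

The window $E_b<H<E_s$ does contain openings, and its lower edge is sharp.

\begin{result}\label{res:exist}
For every bend and $\delta>0$ there is an $r_0>0$ such that, for all large $N$, phase space contains a ball of radius $r_0$ on which $G\le E_b$, $H\le E_b+\delta$ and $\tau<\infty$.
\end{result}

The proof combines ejection from the nucleus with a virial estimate, a scheme familiar from Ref.~\cite{NS}. Let $z$ be a nucleus. By (\ref{eq:coerc}) and (\ref{eq:height}), $\|z\|\le c$ and $\omega^2/3\le\max z_n<3$. The linearized force $\mathcal L=K-f'(z)$ satisfies $\mathcal Lz=2\gamma'(z)$. Its largest eigenvalue $\mu^2$ is therefore at least $2\langle z,\gamma'(z)\rangle/\|z\|^2\ge c$. It has a unit eigenvector $\varphi\ge0$, by the Perron--Frobenius theorem. From $2-f'(x)\le6x$ for $x\ge0$ we get $\mu^2\le6\langle z,\varphi\rangle$. Thus
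\begin{equation}\label{eq:overlap}
\langle z,\varphi\rangle\ge c,\qquad\langle\gamma'(z),\varphi\rangle=\tfrac12\mu^2\langle z,\varphi\rangle\ge c .
\end{equation}

Take any initial point within a distance $\epsilon^2$ of $(z,\epsilon\mu\varphi)$. It has $H\le E_b^N+c\epsilon^2$. The linearized flow has norm at most $ce^{\mu t}$, and the remaining force is $O(\|u-z\|^2)$. As long as $\epsilon e^{\mu t}$ is small, Duhamel's formula therefore gives
\[
\|u-z-\epsilon\varphi\sinh\mu t\|+\|\dot u-\epsilon\mu\varphi\cosh\mu t\|\le c\,\epsilon^2e^{2\mu t}.
\]
Fix a small $\eta$, let $\epsilon\le\eta$, and define $t_2$ by $\epsilon\sinh\mu t_2=\eta$. At $t_2$ the error is $O(\eta^2)$. By (\ref{eq:overlap}), the whole chain then has $G>E_b^N$ and $\dot M\ge c_1$, where $c_1>0$ is independent of $\epsilon$ and $N$.

For large $N$ and small $\epsilon$, Eq.~(\ref{eq:apriori}) holds with $E=(E_b+E_s)/2$. Suppose that $\tau>t_3\equiv t_2+2A^2/c_1$. While $G\ge E_b^N$, Eq.~(\ref{eq:virial}) gives $\ddot M\ge-c\epsilon^2$, so for small $\epsilon$ we keep $\dot M\ge c_1/2$ on $[t_2,t_3]$. A return to $G=E_b^N$ in this period is impossible: Result~\ref{res:well} would give $\|\dot u\|\le c\epsilon$, and hence $\dot M\le cA\epsilon<c_1/2$. So $M$ grows by at least $A^2$, contrary to $M\le A^2/2$. All these initial points therefore open.

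Finally, $G((1-s)z)\le E_b^N-c\epsilon^2$ for $s=\epsilon^2/(2\|z\|)$, and $G$ is Lipschitz uniformly in $N$. Since $E_b^N\to E_b$, a small ball around $((1-s)z,\epsilon\mu\varphi)$ has the required properties.

\section{\label{sec:funnel}Funneling}

We now pass to random initial conditions, first in thermal equilibrium and then in the form used in Ref.~\cite{Larsen}.

\subsection{Thermal initial conditions}

As $U$ is unbounded below, the Gibbs distribution must be restricted to closed configurations. We give the initial point a density proportional to $e^{-H/T}$ in the well, and zero outside.

\begin{result}\label{res:gibbs}
For every bend and $\delta>0$ there are $R$, $c$ and $N_0$ such that, for all $N\ge N_0$ and $T>0$,
\[
\Pr\big(|n_*|>R\ \big|\ \tau<\infty\big)\le c^{N_T}\,e^{-(E_s-E_b-\delta)/T}.
\]
\end{result}

We may take $\delta$ small. In the well, Result~\ref{res:well} and (\ref{eq:coerc}) give $H\ge c(\|u\|^2+\|\dot u\|^2)$. By Result~\ref{res:loc}, an opening beyond a suitable $R$ requires $H>E_s-\delta$. The Boltzmann weight of such openings is thus at most
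\[
e^{-(1-\delta)(E_s-\delta)/T}\int_{\rm well}e^{-\delta H/T}\,du\,d\dot u\le(cT)^{N_T}e^{-(E_s-2\delta)/T}.
\]
If $N_TT\le r_0^2$, the ball of Result~\ref{res:exist} contains a cube of side $\sqrt T$. The weight of all openings is then at least $T^{N_T}e^{-(E_b+\delta)/T}$. Dividing, and renaming $3\delta$, proves the claim. If $N_TT>r_0^2$, the bound exceeds 1 once $\ln c\ge r_0^{-2}$.

By Result~\ref{res:gap} the exponent is negative for small $\delta$. Every bend therefore takes a share of the openings which tends to one as $T\to0$, provided that $N_TT$ stays below a fixed constant.

\subsection{Random velocities on the wedge}

From here on $\theta=95^{\circ}$, $u(0)=0$, and the velocities $p_n=\dot u_n(0)$ are independent normal variables with mean zero and standard deviation $\sigma$. The temperature is proportional to $\sigma^2$. Result~\ref{res:exist} does not cover this case, since the chain must now be opened by velocities alone. We shall find a whole half--space of velocities which do so. Let $Q(x)$ be the probability that a standard normal variable exceeds $x$.

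\begin{result}\label{res:kick}
For every $N\ge6$ there is a unit vector $\hat\phi$ such that $\langle\hat\phi,p\rangle\ge\sqrt{0.228}$ implies $\tau\le2000$. In particular an energy of $0.114$ suffices to open the wedge, and
\[
\Pr(\tau\le2000)\ge Q\big(\sqrt{0.228}/\sigma\big)\qquad\text{for all }\sigma>0 .
\]
\end{result}

We follow a weighted mean of the displacements, as in the method of Kaplan and Glassey \cite{Kaplan,Glassey}, but with a weight which is not an eigenvector. Let $\psi$ be the even vector of Table~\ref{tab}, with $\psi_n=0$ for $|n|>5$. It has $\sum\psi_n=460$ and $\|\psi\|^2=32076$.

\begin{table}[h]
\caption{\label{tab}The weight $\psi$. Sites $-n$ and $m$ on opposite arms have the dipole coupling $\frac12(n^2+m^2+0.174311\,nm)^{-3/2}$.}
\begin{tabular}{c|cccccc}
$|n|$&0&1&2&3&4&5\\\hline
$\psi_n$&100&88&50&25&12&5\\
$(K\psi)_n$&93.603&91.083&69.412&41.527&21.956&10.271\\
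$k_n=(K\psi)_n/\psi_n$&0.9360&1.0350&1.3882&1.6611&1.8297&2.0543
\end{tabular}
\end{table}

Let $y\ge0$ be the part of $K\psi$ on the sites $|n|>5$, and put $s_j=\frac12\sum_{r\ge j}r^{-3}$. Site $n$ is at a distance at least $|n|$ from the opposite arm, so
\[
\sum_ny_n\le560\,s_6+2\sum_{m=1}^5\psi_ms_{6-m}+10\,C<20 .
\]
By (\ref{eq:bn}) the row sums of $K$ are below $1.354$. Hence $2.1-K$ has an inverse with nonnegative entries, and $\chi=(2.1-K)^{-1}y\ge0$ obeys $\sum\chi_n<20/0.746<27$. Our weight is $\phi=\psi+\chi$, and $\hat\phi=\phi/\|\phi\|$. By construction $(K\phi)_n=k_n\psi_n+2.1\chi_n$, the first term being absent for $|n|>5$.

Put $\ell=\langle\phi,u\rangle/487$. Form the triples $(\pi,k,x)=(\psi_n/487,\,k_n,\,u_n)$ and $(\chi_n/487,\,2.1,\,u_n)$. Add one triple with $k=2.1$ and $x=0$, whose weight brings the sum of the $\pi$'s to one. The triples with $k=2.1$ then have total weight $27/487$, and
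\[
\ell=\sum_j\pi_jx_j,\qquad-\ddot\ell=\sum_j\pi_j\,[f(x_j)-k_jx_j],\qquad\sum_j\pi_jk_j=1.2706\ldots>1.27 .
\]
With $d_j=k_j-1.27\in[-0.34,\,0.83]$ it follows that, for any $a\in[0,0.35]$,
\begin{align}
-\ddot\ell&\le f(a)-1.27a+[f'(a)-1.27](\ell-a)+\sum_j\pi_j\mathcal R(a,d_j),\label{eq:ell}\\
\mathcal R(a,d)&\equiv\sup_x\big\{f(x)-f(a)-[f'(a)+d](x-a)\big\}.\nonumber
\end{align}
Here $0.576<f'(a)\le2$, so the slope $k=f'(a)+d$ is positive. The supremum is attained at the single point where $f'(x)=k$, and there $-f''(x)=\nu(k)\equiv2k+\frac12+\frac12\sqrt{1+4k}$. Differentiating twice in $d$ gives
\[
\mathcal R(a,d)=\int_0^d\frac{(d-t)\,dt}{\nu(f'(a)+t)} .
\]
The function $\nu$ is positive, increasing and concave. So $\nu(k)/\nu(k+t)$ is convex in $t$, and on $0.576\le k\le2$ it is largest at $k=0.576$ for $t<0$ and at $k=2$ for $t>0$. Its values there are $1.534$ at $t=-0.34$ and $0.758$ at $t=0.83$. It is thus at most $1+1.65|t|$ for $t<0$ and $1-0.27t$ for $t>0$. Consequently
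\[
2|f''(a)|\,\mathcal R(a,d)\le\begin{cases}d^2(1+0.55|d|),&d<0,\\ d^2(1-0.09\,d),&d>0.\end{cases}
\]
The $\pi$--average of the right side, from the six columns of Table~\ref{tab} and from $k=2.1$, is below
\[
(13.21+10.98+1.39+7.38+7.15+5.72+17.22)/487<0.13 .
\]
Taking $a=\min(\ell,0.35)$ in (\ref{eq:ell}), we obtain for $\ell\ge0$
\begin{equation}\label{eq:F}
-\ddot\ell\le F(a),\qquad F(a)=f(a)-1.27a+0.065/|f''(a)| .
\end{equation}

On $[0,0.3]$ we have $F>0$, since $g(0.3)>1.27$. On $[0.3,0.35]$ the function decreases, since $F'\le0.72-1.27+0.065\cdot7.3/6.5<0$. Further, $F(0.34)=0.0032$, $F(0.35)=-0.0029$, and
\[
\int_0^{0.35}F\,da=V(0.35)-0.635\,(0.35)^2+0.065\left[2\ln\frac3{4-e^{0.35}}-\frac{e^{0.35}-1}2\right]=0.015362 .
\]
So $\int_0^aF<0.0154$ for all $a\le0.35$, and $\ddot\ell>0$ for $\ell\ge0.35$.

Since $\|\phi\|\ge\|\psi\|$, the hypothesis gives $\dot\ell(0)>0$ and $\frac12\dot\ell(0)^2\ge0.114\cdot32076/487^2>0.015417$. Multiplying (\ref{eq:F}) by $\dot\ell$ and integrating shows that $\dot\ell>0.005$ at all later times. Thus $\ell$ reaches 10 before $t=2000$, and so does some $u_n$. Finally, $\langle\hat\phi,p\rangle$ is normal with standard deviation $\sigma$. This proves Result~\ref{res:kick}.

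Results~\ref{res:Es}, \ref{res:loc} and \ref{res:kick} combine into a statement at fixed energy. For $u(0)=0$ and any given $H$ with $0.114<H\le0.115$, the straight chain never opens. The wedge opens with positive probability, and always within a distance $R$ of the tip which does not depend on $N$.

\subsection{Long chains}

In a long chain the total energy exceeds the barrier many times, and the bend competes with a great number of other sites. As in Ref.~\cite{Larsen}, where $t_m=10^4$, we observe the chain up to a fixed time $t_m$.

\begin{result}\label{res:long}
For every $t_m\ge2000$ there are $R$ and $c$ such that, for all $N\ge6$ and $\sigma>0$,
\begin{equation}\label{eq:main}
\Pr\big(|n_*|>R\ \big|\ \tau\le t_m\big)\le c\,N_T\,e^{-0.001/\sigma^2}.
\end{equation}
The right side also bounds the ratio of $\Pr(\tau\le t_m)$ for the straight chain to that for the wedge. Conversely, there is a $c_*$ such that for $N_T\ge e^{c_*/\sigma^2}$ and any fixed $R$ the left side of (\ref{eq:main}) tends to one as $\sigma\to0$.
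\end{result}

We first control negative displacements. For $t'\le\tau$ let $a$ be the larger of $h$ and $\max_{n,\,t\le t'}|u_n(t)|$, and let $p_*=\max|p_n|$. The energy $\frac12\dot u_n^2+V(u_n)$ changes at the rate $\dot u_n(Ku)_n$, and $|(Ku)_n|\le3a$. Hence
\begin{equation}\label{eq:site}
\sqrt{\dot u_n^2+2V(u_n)}\le|p_n|+3at\quad(t\le t'),\qquad\text{and so}\qquad a=h\ \text{ or }\ e^a-1\le p_*+3at' .
\end{equation}

Fix $E$ with $0.115<E<E_s$. Call $p$ \emph{good} if every block of at most $2L+1$ consecutive sites has initial kinetic energy at most $E$. Then $p_*\le2$. By (\ref{eq:site}), up to $t'=\min(\tau,t_m)$ all $|u_n|$ are bounded by a constant which depends only on $t_m$.

For a given site $n$, let $\tilde u$ be the motion of the straight chain with zero initial displacement, velocities $p_m$ for $|m-n|\le L$, and zero velocity elsewhere. Its energy is below $E_s$, so at all times $\tilde u_m<3$ and, by (\ref{eq:coerc}), $\|\tilde u\|\le c$. The difference $y=u-\tilde u$ solves
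\[
\ddot y=K^sy-[f(u)-f(\tilde u)]+Bu .
\]
Put $q_m=(1+|m-n|)^{-2}$ and $X=\sum q_m|y_m|$. The convolution of $(1+|m|)^{-2}$ with itself is at most $c(1+|m|)^{-2}$, so $\sum_mq_m|K^s_{mj}|\le c\,q_j$. Also, $f$ is Lipschitz on the bounded range involved. For $t\le t'$ we therefore have
\[
X(t)\le\frac{4t}L+c\int_0^t(t-s)\Big[X(s)+\sum_mq_mb_m\Big]ds,
\]
with $c$ independent of $L$ and $n$. By (\ref{eq:bend}), $\sum q_mb_m\to0$ as $|n|\to\infty$. Gronwall's inequality now lets us fix $L$ and $R$ so that $X\le1$ whenever $|n|>R$. Then $u_n<4$, so a good $p$ produces no opening beyond $R$ up to time $t_m$. For the straight chain, where $B=0$, it produces no opening at all.

There are at most $N_T$ maximal blocks. By Chernoff's bound, for any $0<\delta<1$, the probability that $p$ is not good is at most
\[
N_T\,\delta^{-(2L+1)/2}\,e^{-(1-\delta)E/\sigma^2}.
\]
Result~\ref{res:kick} gives $\Pr(\tau\le t_m)\ge c\,e^{-(0.114+\delta)/\sigma^2}$ for the wedge. Since $E>0.115$, a small $\delta$ yields the first two claims.

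For the converse, recall that the largest of the $p_n$, and the largest of the $-p_n$, are both asymptotic in probability to $\sigma\sqrt{2\ln N_T}$. With probability tending to one, therefore, $p_*\ge\sqrt{c_*}$, some site $m$ has $p_m\ge p_*/2$, and $|p_n|\le1$ for all $|n|\le R$. For $t'=\min(\tau,1)$ and $c_*\ge1$, Eq.~(\ref{eq:site}) gives $a\le h+\ln p_*$. As $f\le\frac12$, we have $\ddot u_m\ge-4a$ and $u_m\ge p_*t/2-2at^2$. For large $c_*$ this forces $\tau\le4h/p_*$. The sites $|n|\le R$ have by then moved at most $\tau(1+3a\tau)<1$, so $|n_*|>R$. The proof is complete.

Funneling on the wedge is thus complete as $\sigma\to0$ whenever $N_Te^{-0.001/\sigma^2}\to0$. In this range the mean energy $N_T\sigma^2/2$ may exceed the barrier by an exponentially large factor. By the converse, only the constant in the exponent can be improved.

\section{\label{sec:concl}Conclusion}

The funneling found numerically in Ref.~\cite{Larsen} has been derived from the equations of motion. A bend lowers the barrier for opening, and below the barrier of the straight chain it is the only place where the first opening can occur. This holds for every shape satisfying (\ref{eq:bend}), for any chain length and for unlimited times. With random initial conditions the share of the bend tends to one at low temperature. For the $95^{\circ}$ wedge, a region of fixed size prevails over an exponentially long chain.

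The probabilities obtained are conditional on an opening, which is a rare event at low temperature. We have not evaluated $R$ or the prefactors, so the bounds do not predict the histogram of Ref.~\cite{Larsen} at $\sigma=0.17$, nor do they single out the three central sites. The constant $0.001$ comes from two estimates which are not sharp, and the proof allows any number below $E_s-0.114$. Exponentially long chains have been treated only for the $95^{\circ}$ wedge.

The attractive sign of the coupling was used throughout. The twisted chains of Ref.~\cite{Larsen2}, where both signs occur, will require a different argument.

\end{document}
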